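# The Price of Post Hoc Choices in Multiple Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed testing lets a researcher choose the rejected set after seeing the data, but the local tests, the level and the list of hypotheses must be fixed beforehand. We show that these choices can be made post hoc as well. Take any procedure that is monotone in the $p$-values and whose bounds $t$ on the number of false rejections hold simultaneously with probability $\beta>0$. If the null $p$-values are independent and the procedure is run on enlarged $p$-values, then the bounds $(\sqrt{t+u}+\sqrt u)^2$ hold simultaneously with probability at least $1-e^{-u}/\beta$. The result extends to independent blocks. It implies that picking the best of $N$ analyses costs of the order of $\sqrt{t\log N}+\log N$ extra false rejections, and we show that the worst-case leading term is $\sqrt{2t\log N}$. For an arbitrary family of candidate sets, we also determine to first order the signal strength that post hoc selection requires.

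## 1. Introduction

An exploratory analysis is seldom run once. A researcher who screens thousands of hypotheses tries several filters, weightings and combination tests, and reports the analysis that came out best. A statistical guarantee helps such a researcher only if it survives these choices.

Goeman and Solari (2011) showed how to protect one choice, that of the rejected set. Closed testing gives an upper confidence bound for the number of false rejections in every set, and the bounds hold simultaneously; see also Genovese and Wasserman (2006). The ideal that Goeman and Solari described was wider: every choice in the procedure should remain open until the data have been seen. Their method leaves three choices closed, namely the *local tests*, the *level* and the *list of hypotheses*. Admissibility theory (Goeman, Hemerik and Solari, 2021) says that some closed testing procedure should be used, but not which one.

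The standard way to keep $N$ options open is to run each at level $\alpha/N$. This is valid, but it promises nothing about power, because a procedure at level $\alpha/N$ may have little in common with the same procedure at level $\alpha$. With Simes local tests, for instance, every critical value is divided by $N$.

For particular procedures more is known. Martingale and empirical process inequalities give bounds that depend only logarithmically on the level (Katsevich and Ramdas, 2020; Meah, Blanchard and Roquain, 2024). Such bounds can be combined over prespecified regions (Durand et al., 2020) within the framework of Blanchard, Neuvial and Roquain (2020). Procedures built from $e$-values allow a data-dependent level (Grünwald, 2024; Xu et al., 2025). Each of these results relies on the explicit form of the procedure.

In this paper we show that no particular form is needed. Under independence, the errors of *every* monotone simultaneous procedure have exponentially small tails, once the $p$-values have been suitably enlarged. A bound that holds with probability one half can therefore be turned into a bound at any confidence level by a formula, without knowing how it was computed. This opens all three choices at once, at a price that is negligible relative to the bound when the bound is large.

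The proof compares the small null $p$-values with an exchangeable second copy. This device is reminiscent of the knockoff and mirror constructions of Barber and Candès (2015) and Lei and Fithian (2018), although here the copy exists only in the proof. The comparison uses an inequality of Talagrand (1988). The conclusion resembles the blowing-up lemma of information theory (Ahlswede, Gács and Körner, 1976).

Section 2 proves the main theorem and Section 3 illustrates its use. Section 4 shows that the price is sharp, and determines the price of post hoc relative to a priori selection when the candidate sets overlap. Section 5 draws consequences for point estimates. Two proofs are deferred to the appendices.

## 2. Raising the Confidence Level

Let $H_1,\ldots,H_n$ be hypotheses with $p$-values $p=(p_1,\ldots,p_n)$, and let $T$ index the true ones. Rejecting the set $R$ incurs $\tau(R)=\#(R\cap T)$ false rejections.

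The hypotheses are divided into fixed blocks of size at most $b$. Our *model* makes two assumptions:

- $\mathrm P(p_i\le s)\le s$ for all $i\in T$ and $s\in[0,1]$.
- The vectors of null $p$-values belonging to different blocks are independent.

Dependence within a block is arbitrary, and nothing is assumed about the $p$-values of false hypotheses. The case $b=1$ is that of independent null $p$-values.

A *bound* is a measurable function $t(p,R)\ge0$. It is *monotone* if $t(p,R)\le t(p',R)$ whenever $p\le p'$ coordinatewise. It has *coverage* $\beta$ if, for every $T$ and every distribution in the model,
$$
\mathrm P\{\tau(R)\le t(p,R)\text{ for all }R\}\ge\beta .
$$
Closed testing at level $\alpha$ gives a monotone bound with coverage $1-\alpha$ whenever its local tests are valid in the model and reject more as $p$-values decrease. For $b=1$ this includes Fisher, Simes and higher criticism tests, with arbitrary fixed weights. The local tests need not be symmetric, and tests for different intersections need not be related.

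Fix a cutoff $0<\rho\le1/(2b)$ and define the *enlarged* $p$-values
$$
p_i^\sharp=\begin{cases}p_i/(1-b\rho)&\text{if }p_i\le\rho,\\ 1&\text{otherwise.}\end{cases}
$$
For $b=1$ and $\rho=1/2$, this doubles the $p$-values and caps them at 1. For $b=1$ and $\rho=0.05$, it increases those below $0.05$ by about five percent and discards the rest.

Call $R$ *eligible* if $p_i\le\rho$ for all $i\in R$. Any other set can be handled by bounding its eligible part and counting its remaining members as false rejections.

**Theorem 1.** *Let $t$ be a monotone bound with coverage $\beta>0$, and let $u>0$. With probability at least $1-e^{-u}/\beta$, all eligible sets $R$ satisfy*
$$
\tau(R)\le\Bigl(\sqrt{t(p^\sharp,R)+bu}+\sqrt{bu}\Bigr)^2. \tag{1}
$$

Inequality (1) is equivalent to $\tau(R)\le t(p^\sharp,R)+2\sqrt{bu\,\tau(R)}$.

We need the following result. Let $\mu$ be a product probability measure on $\{0,1\}^d$, let $\mathcal D\subseteq\{0,1\}^d$ be nonempty, and let $\mathcal B$ be a set of points of $\{0,1\}^d$ at Euclidean distance at least $\lambda$ from the convex hull of $\mathcal D$. If $\mu$ is uniform, then
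$$
\mu(\mathcal B)\,\mu(\mathcal D)\le e^{-\lambda^2/2}. \tag{2}
$$
This is the inequality of Talagrand (1988), rescaled from $\{-1,1\}^d$. For every product measure,
$$
\sqrt{2\log(1/\mu(\mathcal B))}+\sqrt{2\log(1/\mu(\mathcal D))}\ge\lambda \tag{3}
$$
(Talagrand, 1995, Section 4.2). Inequality (3) is used only in Appendix A.

The idea of the proof is to take an unlucky outcome and declare its significant true hypotheses false. The procedure must then still cover a fresh set of null $p$-values. The old and new sets are exchangeable, so by (2) they can rarely behave very differently.

*Proof of Theorem 1.* Replacing the $p$-values of false hypotheses by zero cannot increase $t(p^\sharp,R)$, and eligible sets remain eligible. We may therefore assume that $p_i=0$ for $i\notin T$. Let $F$ be the event that some eligible $R$ has
$$
\tau(R)-t(p^\sharp,R)>2\sqrt{bu\,\tau(R)}. \tag{4}
$$

*A second copy.* For a block $g$, let $\pi_g\le b\rho\le1/2$ be the probability that at least one of its null $p$-values is at most $\rho$. We generate the data as follows, independently over blocks.

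1. Block $g$ is *active* with probability $2\pi_g$.
2. An active block receives a vector $v_g$, drawn from the distribution of its null $p$-values given that at least one is at most $\rho$. An independent fair coin assigns the block to a set $S_0$ or a set $S_1$.
3. A block in $S_0$ takes $v_g$ as its null $p$-values. Every other block draws its null $p$-values from their distribution given that none is at most $\rho$.

This reproduces the distribution of $p$. The event $F$ is determined by $S_0$ and the vectors $v_g$, $g\in S_0$.

Define $\tilde p$ to equal $v_g^\sharp$ on the true hypotheses of each active block $g$, to equal 1 on the other true hypotheses, and to equal 0 outside $T$. Then $\tilde p\le p^\sharp$, and $\tilde p$ does not depend on the coins.

For a set $S$ of active blocks, let $\tau_S(R)$ count the members of $R\cap T$ that lie in blocks of $S$. Put
$$
\mathcal D=\{S:\ \tau_S(R)\le t(\tilde p,R)\text{ for all }R\}.
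$$
This collection contains the empty set and does not depend on the coins either.

*The second copy is covered.* Condition on $S_0$ and its vectors. Let $T'$ be $T$ with the blocks of $S_0$ removed, and let $p'$ be $\tilde p$ with the entries in those blocks replaced by zero.

The remaining blocks are conditionally independent, and block $g$ belongs to $S_1$ with probability $\pi_g/(1-\pi_g)$. For $i\in T'$ in block $g$ and $s<1$, the conditional probability that $p_i'\le s$ is zero if $\pi_g=0$, and otherwise equals
$$
\frac{\pi_g}{1-\pi_g}\cdot\frac{\mathrm P(p_i^\sharp\le s)}{\pi_g}\le\frac{(1-b\rho)s}{1-\pi_g}\le s. \tag{5}
$$
So $p'$ conditionally follows the model with true set $T'$. By coverage and monotonicity, with conditional probability at least $\beta$,
$$
\tau_{S_1}(R)\le\#(R\cap T')\le t(p',R)\le t(\tilde p,R)\quad\text{for all }R .
$$
Since $F$ is determined by the variables on which we conditioned,
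$$
\mathrm P(F,\ S_1\in\mathcal D)\ge\beta\,\mathrm P(F). \tag{6}
$$

*The two copies are rarely far apart.* Now condition instead on the active blocks and all their vectors. This fixes $\tilde p$ and $\mathcal D$. Identify sets of active blocks with their indicator vectors. Each of $S_0$ and $S_1$ then has the uniform distribution $\mu$.

Suppose that $F$ occurs, and let $R$ be an eligible set satisfying (4). Then $\tau(R)>0$, and all of $R\cap T$ lies in blocks of $S_0$. Let $a_g$ be the number of members of $R\cap T$ in block $g$. We have
$$
\|a\|^2\le b\,\tau(R),\qquad\langle a,S_0\rangle=\tau(R),\qquad\langle a,S\rangle\le t(\tilde p,R)\le t(p^\sharp,R)\quad(S\in\mathcal D).
$$
By (4), $\langle a,S_0-S\rangle>2\sqrt u\,\|a\|$ for all $S\in\mathcal D$. Hence $S_0$ belongs to the set $\mathcal B$ of points at distance at least $2\sqrt u$ from the convex hull of $\mathcal D$.

By (2), the conditional probability that $F$ occurs and $S_1\in\mathcal D$ is at most
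$$
\min\{\mu(\mathcal B),\mu(\mathcal D)\}\le\sqrt{\mu(\mathcal B)\mu(\mathcal D)}\le e^{-u}.
$$
Together with (6), this gives $\beta\,\mathrm P(F)\le e^{-u}$. $\square$

Now let $j=1,2,\ldots$ index a countable collection of *analyses*. Each has its own finite list of hypotheses, its own $p$-values satisfying the model, its own cutoff, and its own monotone bound with coverage $\beta_j$. Different analyses may depend on each other in any way. Fix weights $w_j>0$ with $\sum_jw_j\le1$. Theorem 1 and a union bound give the following.

**Corollary.** *With probability at least $1-\alpha$, inequality (1) holds for every analysis $j$ and every eligible $R$ simultaneously, with*
$$
u=u_j=\log\frac1{\alpha\beta_jw_j}. \tag{7}
$$

The user may thus select the list of hypotheses, the local tests, their nominal level and the rejected set after seeing the data. The analyses need not even be written out in advance. It suffices to fix a prefix-free language for describing them, and to give weight $2^{-\ell}$ to a description of $\ell$ bits.

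The reported level can be left open too. For $\alpha=2^{-k}$, $k\ge1$, replace $w_j$ in (7) by $w_j/\{k(k+1)\}$. Summing over $k$ shows that any data-dependent level $\hat\alpha$ of this form satisfies
$$
\mathrm E\bigl[\mathbf 1\{\text{some bound reported at level }\hat\alpha\text{ fails}\}/\hat\alpha\bigr]\le1 .
$$
This is post hoc validity in the sense of Grünwald (2024).

## 3. Example: Choosing Among Many Analyses

Consider a large screen with independent null $p$-values. A researcher has $N$ candidate analyses, obtained by varying a filter, a weighting and a local test. Each is run as a closed testing procedure at level $1/2$ on the enlarged $p$-values. With equal weights and $\alpha=0.05$, formula (7) gives $u=\log(40N)$. Table 1 lists the resulting bounds.

**Table 1.** *Upper 95% confidence bounds for $\tau(R)$, valid after selection of both the analysis and the set $R$.*

| Bound at level $1/2$ | $N=1$ | $N=10^3$ | $N=10^6$ |
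|---|---|---|---|
| 0 | 14 | 42 | 70 |
| 100 | 146 | 189 | 225 |
| 1,000 | 1,129 | 1,228 | 1,301 |
| 10,000 | 10,391 | 10,672 | 10,872 |

Suppose that the best of a million analyses gives a bound of 1,000 for an eligible set of 5,000 hypotheses. The researcher may report, with 95% confidence, that at least 3,699 of these are correct rejections. No procedure has to be recalibrated or run again. Dividing $\alpha$ over the analyses would instead require running each at level $5\times10^{-8}$. For Simes local tests, that makes every critical value ten million times smaller than at level $1/2$.

The table also shows the limits of the result. It is of little use when only a handful of discoveries are at stake. For a simple statistic with a known distribution, such as a single binomial count, direct calculation is sharper. What Theorem 1 adds is that the same kind of guarantee holds for every monotone procedure, however complicated.

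## 4. The Price of Selection

Throughout this section we take $b=1$.

### 4.1 The Exact Constant

For $N$ equally weighted analyses with coverage $1/2$, and $1\ll\log N\ll t$, the bound (1) exceeds $t$ by about $2\sqrt{t\log N}$. When the cutoff is small, the factor 2 can be lowered to nearly $\sqrt2$.

**Theorem 2.** *Let $J\ge1$ be an integer and $0<\rho\le1/(J+1)$. Define $p^\sharp$ as before, but with divisor $1-J\rho$. Let $t$ be a monotone bound with coverage $\beta>0$, and put $h=\lceil\beta J/2\rceil$. For every $\lambda>0$,*
$$
\mathrm P\Bigl\{\tau(R)>t(p^\sharp,R)+\lambda\sqrt{\tau(R)}\text{ for some eligible }R\Bigr\}\le\frac{2^{J+1}}{\beta}\exp\Bigl\{-\frac{\lambda^2}{2(1+h^{-1/2})^2}\Bigr\}.
$$

The proof is in Appendix A. Outside the event in the theorem, $\tau(R)\le t+\lambda\sqrt t+\lambda^2$. Let $J$ grow slowly with $N$, and let $J\rho\to0$. The $p$-values below the cutoff are then multiplied by $1+o(1)$, and the price of choosing among $N$ analyses is at most $(1+o(1))\sqrt{2t\log N}$.

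No method can do better in general. Take $N$ disjoint groups of $M$ true hypotheses, with independent uniform $p$-values. Fix an integer $\Lambda<M$, put $s=\Lambda/M$, and define
$$
t_j(p,R)=\Lambda+\#\{i\in R:\ i\text{ is not in group }j\text{, or }p_i>s\}.
$$
This is an analysis for which group $j$ was selected a priori. It is monotone, and it has coverage $1/2$ because a binomial variable with integer mean $\Lambda$ has median $\Lambda$.

Let $R_j$ be the members of group $j$ with $p_i\le s$, so that $t_j(p,R_j)=\Lambda$. Let first $M$ and then $\Lambda$ tend to infinity. The variables $(\#R_j-\Lambda)/\sqrt\Lambda$ converge to independent standard normals. For any $\varepsilon>0$ and large $N$, their maximum therefore exceeds $(1-\varepsilon)\sqrt{2\log N}$ with probability at least $1-\varepsilon$.

On the other hand, any bound with coverage $1-\alpha$ is at least $\#R_j$ on every $R_j$, with probability at least $1-\alpha$. So with probability at least $1-\alpha-\varepsilon$, it exceeds some $t_j(p,R_j)$ by
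$$
(1-\varepsilon)\sqrt{2\Lambda\log N}.
$$
Enlarging the $p$-values plays no role here. With $\rho=s$, the probability that it moves any $p$-value across $s$ is at most $NMJs^2$, which tends to zero with $1/M$.

### 4.2 The Role of the Assumptions

Some modification of the $p$-values is necessary. The following example adapts one from collective coin flipping (Feige, 1999). Let $m=\lceil(n\log2)/3\rceil$. Put $t(p,R)=\min(m,\#R)$ if all $p$-values are at most $1-3/n$, and $t(p,R)=\#R$ otherwise.

This bound is monotone. It can fail only if $\#T>m$, and then does so with probability at most $e^{-3m/n}\le1/2$. Under the global null with uniform $p$-values, however, it equals about $0.23n$ on the set $\{i:p_i\le1/2\}$ with probability tending to $e^{-3}$. That set has about $n/2$ members. An error of order $n$ thus has a probability that does not vanish, so (1) is false with $p$ in place of $p^\sharp$.

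Nor can independence simply be dropped. Suppose that all $n$ hypotheses are true and share one uniform $p$-value, and take $\rho\le1/3$. Closed testing with Simes local tests at level $1/2$, run on $p^\sharp$, then rejects all of them with probability $\rho$, however large $n$ is.

### 4.3 Overlapping Candidate Sets

Goeman and Solari (2011, Section 3) raised the question of what post hoc selection of a set costs compared with a priori selection. When candidate sets overlap, counting them can overstate the cost. We now determine it for an arbitrary family, and for all procedures, monotone or not.

Let $X_i\sim N(\theta_i,1)$ be independent, with $H_i:\theta_i=0$ and $p_i=1-\Phi(X_i)$. We allow $\theta_i\in[0,\infty]$, where $\theta_i=\infty$ means $p_i=0$. Let $\mathcal F$ be any nonempty family of sets of size $k$.

Define $\theta^*(j)$ as the infimum of all $\theta>0$ for which there is a bound with the following two properties:

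- It has coverage $1-\alpha$ in this Gaussian model.
- For every $R\in\mathcal F$, it satisfies $t(p,R)\le j$ with probability at least $3/4$ whenever $\theta_i\ge\theta$ for all $i\in R$, whatever the other means are.

For $1\le m\le k$, let $\mathcal V_m$ be the collection of all $m$-element subsets of members of $\mathcal F$. Let $q_m$ be the largest $q$ for which there are weights $c_W\ge0$ on the nonempty sets $W$ such that
$$
\sum_Wc_W\,q^{\#W}\le\alpha,\qquad\sum_{W\subseteq V}c_W\ge1\quad\text{for all }V\in\mathcal V_m. \tag{8}
$$
This is the fractional expectation threshold of $\mathcal V_m$ (Talagrand, 2010; Frankston et al., 2021), with $\alpha$ in place of the customary $1/2$.

**Theorem 3.** *For $0<\alpha\le1/4$ and $0<\varepsilon<1$, there is a constant $C=C(\alpha,\varepsilon)$ such that, for all $n$, $k$, $m$ and $\mathcal F$,*
$$
\theta^*(m+\varepsilon k)-C\ \le\ \sqrt{2\log(1/q_m)}\ \le\ \theta^*(m-\varepsilon k)+C .
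$$

The proof is in Appendix B. The first inequality is attained by a weighted Bonferroni rule. The second says that no other method, including closed testing with any local tests, does better by more than the slack shown. Its proof adapts the planting argument of Mossel et al. (2022). Related thresholds govern the Bayesian recovery of planted subgraphs (Lee et al., 2025).

Two elementary estimates often suffice to evaluate $q_m$. Putting unit weight on each member of $\mathcal V_m$ gives $q_m\ge(\alpha/\#\mathcal V_m)^{1/m}$. If a random $V\in\mathcal V_m$ satisfies $\mathrm P(W\subseteq V)\le q^{\#W}$ for all $W$, then averaging (8) over $V$ gives $q_m\le q$. For $m$ a fixed fraction of $k$, we obtain the following.

- For a single set chosen a priori, $\sqrt{2\log(1/q_m)}$ is bounded.
- For all sets of size $k$, a uniform choice of $V$ and the counting estimate give $\alpha m/(en)\le q_m\le m/n$. The required signal is $\sqrt{2\log(n/k)}+O(1)$.
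- For connected sets of size $k$ in a grid of $n$ voxels in fixed dimension, there are at most $ne^{O(k)}$ sets, and at least $n/(2k)$ disjoint ones. Hence $\sqrt{2\log(1/q_m)}=\sqrt{2(\log n)/m}+O(1)$. Large clusters can be selected post hoc at bounded signal strength.

## 5. Estimation

Goeman and Solari (2011) proposed the closed testing bound at level $1/2$ as a point estimate of $\tau(R)$, and cautioned against reporting it without a confidence bound. Median guarantees were developed further by Hemerik, Solari and Goeman (2024).

Theorem 1 shows that a monotone estimate of this kind, computed from $p^\sharp$, already determines confidence bounds at every level. It also controls the largest standardized underestimate,
$$
\Delta=\max_R\frac{\{\tau(R)-t(p^\sharp,R)\}_+^2}{4b\,\tau(R)} ,
$$
where the maximum is over eligible sets and $0/0=0$. We have $\mathrm P(\Delta>u)\le2e^{-u}$, and therefore $\mathrm E\Delta\le1+\log2$. Neither bound depends on the number of hypotheses or on the local tests.

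Guarantees in expectation can be converted in the same way. Suppose that a procedure returns a collection $\mathcal R(p)$ of nonempty sets that grows as $p$-values decrease, and that throughout the model
$$
\mathrm E\max_{R\in\mathcal R(p)}\frac{\tau(R)}{\#R}\le\gamma .
$$
This is simultaneous false discovery rate control, as studied by Xu et al. (2025) and Sun and Wang (2026).

Take $\varepsilon>0$ with $(1+\varepsilon)\gamma\le1$. Put $t(p,R)=(1+\varepsilon)\gamma\,\#R$ for $R\in\mathcal R(p)$, and $t(p,R)=\#R$ otherwise. This bound is monotone, and by Markov's inequality it has coverage $\varepsilon/(1+\varepsilon)$. So with probability at least $1-\alpha$, every eligible $R\in\mathcal R(p^\sharp)$ satisfies
$$
\frac{\tau(R)}{\#R}\le\Bigl(\sqrt{(1+\varepsilon)\gamma+v}+\sqrt v\Bigr)^2,\qquad v=\frac b{\#R}\log\frac{1+\varepsilon}{\varepsilon\alpha}.
$$
For large sets, simultaneous control of the expected false discovery proportion thus yields control of the realized proportion at nearly the same value.

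## 6. Conclusion

Simultaneous inference frees the choice of the rejected set. We have shown that, for monotone procedures and independent blocks of null $p$-values, it also frees the choice of the analysis. The user enlarges the $p$-values, runs as many analyses as desired, picks one, and applies formula (1). The correction depends only on the reported bound, the block size, the levels and the weight of the chosen analysis. Under independence and with a small cutoff, its leading term can be reduced to the smallest that any method could guarantee.

Dependence is the main limitation. The theorem is false under unrestricted dependence, and we have not proved a version for correlations that decay with distance without forming independent blocks. Such a version would be the natural next step for imaging data. Theorem 3 has a different limitation: it identifies the best achievable signal strength, but for a complicated family the weights in (8) may be hard to compute.

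## Appendix A: Proof of the Sharp Tail Bound

We modify the proof of Theorem 1. Blocks are now single hypotheses, and $F$ is the event in Theorem 2. Let $\pi_i=\mathrm P(p_i\le\rho)\le\rho$ for $i\in T$.

Make hypothesis $i\in T$ active with probability $(J+1)\pi_i$. Give each active hypothesis a value $v_i$ as before, and assign it uniformly to one of the sets $S_0,S_1,\ldots,S_J$. As before, only $S_0$ supplies the observed null $p$-values that are at most $\rho$. Define $\tilde p$ and $\mathcal D$ in the same way.

Fix $j\ge1$ and condition on all $S_l$ with $l\ne j$, together with their values. Declare their members false and set their entries of $\tilde p$ to zero. Each remaining true hypothesis belongs to $S_j$ independently, with probability $\pi_i/(1-J\pi_i)$. The calculation (5) now gives the upper bound $(1-J\rho)s/(1-J\pi_i)\le s$. The argument leading to (6) therefore shows that
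$$
\mathrm P(F,\ S_j\in\mathcal D)\ge\beta\,\mathrm P(F).
$$

Let $Z$ be the number of $j\in\{1,\ldots,J\}$ with $S_j\in\mathcal D$. Then $\mathrm E[Z\mathbf 1_F]\ge\beta J\,\mathrm P(F)$. Since $Z$ is an integer between 0 and $J$,
$$
\mathrm P(F,\ Z\ge h)\ge(\beta/2)\,\mathrm P(F). \tag{9}
$$

Now condition on the active hypotheses and their values. Each $S_j$ has the product distribution $\mu$ with inclusion probability $1/(J+1)$. Exactly as before, $F$ implies that $S_0$ lies in the set $\mathcal B$ of points at distance at least $\lambda$ from the convex hull of $\mathcal D$.

The indicators $\mathbf 1\{i\in S_j\}$ form independent multinomial vectors, one for each active $i$. They are therefore negatively associated (Joag-Dev and Proschan, 1983). In particular, for nonnegative decreasing functions of disjoint groups of these indicators, the expectation of the product is at most the product of the expectations.

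The collection $\mathcal D$ is closed under taking subsets. So any $h$ specified sets $S_j$ all belong to $\mathcal D$ with probability at most $\mu(\mathcal D)^h$. The conditional probability of $\{F,\ Z\ge h\}$ is consequently at most
$$
\min\{\mu(\mathcal B),\,2^J\mu(\mathcal D)^h\}\le2^Je^{-y},\qquad y=\max\Bigl\{\log\frac1{\mu(\mathcal B)},\ h\log\frac1{\mu(\mathcal D)}\Bigr\}.
$$
By (3), $\sqrt{2y}\,(1+h^{-1/2})\ge\lambda$. Combining this with (9) proves Theorem 2. $\square$

## Appendix B: Proof of the Signal Threshold

*The first inequality.* Take weights satisfying (8) with $q=q_m$. Put
$$
t(p,R)=m-1+\#\{i\in R:p_i>q\}\quad\text{for }R\in\mathcal F,
$$
and $t(p,R)=\#R$ for other sets.

If this bound fails, some $V\in\mathcal V_m$ consists of true hypotheses with $p$-values at most $q$. Then
$$
\sum_{W\subseteq T}c_W\mathbf 1\{p_i\le q\text{ for all }i\in W\}\ge1 .
$$
By (8) and Markov's inequality, this has probability at most $\alpha$.

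Choose $C>0$ with $\Phi(-C)\le\varepsilon/4$. If $\theta_i\ge\sqrt{2\log(1/q)}+C$, then $\mathrm P(p_i>q)\le\varepsilon/4$, because $1-\Phi(x)\le e^{-x^2/2}$ for $x\ge0$. Another application of Markov's inequality gives $t(p,R)\le m+\varepsilon k$ with probability at least $3/4$.

*The second inequality.* Suppose that a bound has the two properties defining $\theta^*(m-\varepsilon k)$ at signal strength $\theta$. Take $q\in(q_m,1)$. The minimum of the first sum in (8), subject to the other constraints, then exceeds $\alpha$. Linear programming duality and normalization give a probability distribution $\nu$ on $\mathcal V_m$ with
$$
\nu\{V:V\supseteq W\}\le q^{\#W}/\alpha\quad\text{for all nonempty }W. \tag{10}
$$

For each $V\in\mathcal V_m$, fix a member $R_V\in\mathcal F$ containing it. Draw $V$ from $\nu$, and set $\theta_i=\theta$ on $V$ and $\theta_i=\infty$ on $R_V\setminus V$. Outside $R_V$, let each $\theta_i$ independently be $0$ or $\infty$ with equal probability. The data reveal the set $I=\{i:\theta_i=\infty\}$.

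Let $Q$ be the distribution under which every coordinate is independently infinite or standard normal with equal probability. Given $V$, the density of the data with respect to $Q$ is
$$
L_V=2^k\,\mathbf 1\{R_V\setminus V\subseteq I,\ V\cap I=\varnothing\}\prod_{i\in V}e^{\theta X_i-\theta^2/2}.
$$
Put $L=\sum_V\nu(V)L_V$. Draw $V'$ from the posterior distribution $\nu(V')L_{V'}/L$, independently of $V$ and the means given the data.

The data and $V'$ have the same joint distribution as the data and $V$. Hence $t(p,R_{V'})\le m-\varepsilon k$ with probability at least $3/4$. The bound also covers all sets with probability at least $3/4$. Since $V'$ avoids $I$, every member of $V'\setminus V$ is a true hypothesis. It follows that
$$
\mathrm P\{\#(V\cap V')\ge\varepsilon k\}\ge1/2. \tag{11}
$$

We now bound this probability from above. We may assume that $qe^{\theta^2/2}\le1$, since otherwise $\sqrt{2\log(1/q)}\le\theta$ already. First,
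$$
\mathrm P(L\le1/8)=\mathrm E_Q[L\mathbf 1\{L\le1/8\}]\le1/8 .
$$
Second, the event $G=\{\sum_{i\in V}|X_i-\theta|\le8k\}$ fails with probability at most $1/8$, by Markov's inequality.

Condition on $V$, $I$ and $(X_i)_{i\in V}$. The finite coordinates outside $V$ are then independent standard normals. On $G$, for any fixed $U\in\mathcal V_m$, the conditional expectation of $L_U$ is therefore at most
$$
2^k\exp\{8\theta k+\theta^2\,\#(U\cap V)/2\}.
$$
Sum over those $U$ for which $W=U\cap V$ has at least $\varepsilon k$ elements. There are at most $2^k$ possibilities for $W$, so (10) gives
$$
\mathrm P\{\#(V\cap V')\ge\varepsilon k\}\le\frac14+\frac8\alpha\,4^ke^{8\theta k}\bigl(qe^{\theta^2/2}\bigr)^{\varepsilon k}.
$$
Comparing with (11), taking logarithms and using $k\ge1$, we find
$$
\log(1/q)\le\frac{\theta^2}2+\frac{8\theta+\log(128/\alpha)}{\varepsilon}.
$$
Completing the square yields
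$$
\sqrt{2\log(1/q)}\le\theta+\frac8\varepsilon+\sqrt{\frac{2\log(128/\alpha)}{\varepsilon}} .
$$
Letting $q$ decrease to $q_m$ and taking the infimum over $\theta$ proves Theorem 3. $\square$
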